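\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\st}[1]{\par\medskip\noindent{\bf #1}\par\nobreak}
\begin{document}

\title{A subtraction-free recurrence for the free energy $\epsilon^2$-expansion in topological string theory, and the sign and size of all its coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genus $g$ free energy $F_g$ is a universal rational function of the $x$-derivatives of the dispersionless KdV solution. We give a recurrence for this function which uses neither subtraction nor integration. It shows that every possible monomial occurs in $F_g$ and that the signs alternate. We then find the size of every coefficient, uniformly and up to a factor $e^{o(g)}$. We also find the best exponential rate in a factorial bound for $F_g$ in terms of the absolute values of the derivatives.
\end{abstract}

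The subject of this paper is the formulas that express the low-dispersion expansion of the free energy through the dispersionless solution. Their form was found in \cite{IZ,EYY}. Dubrovin and Maltsev \cite{DM} gave a recurrence for $u_g=\partial_x^2F_g$, followed by an algorithm for integrating twice. Later $F_g$ was obtained from the loop equation of Dubrovin and Zhang \cite{DZ}, and Dubrovin and Yang \cite{DY} wrote each of its coefficients as a signed sum of intersection numbers; see also \cite{SW}. All these procedures involve cancellation. To our knowledge they leave open whether a general coefficient is nonzero, what its sign is, and how large it is. We answer these questions by removing the cancellation.

Let $F=\sum_{g\ge0}\epsilon^{2g}F_g(t_0,t_1,\dots)$ be the generating function of the intersection numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$, and put $x=t_0$, $t=t_1$. By the Witten--Kontsevich theorem \cite{W,K}, $u=F_{xx}=\sum\epsilon^{2g}u_g$ satisfies
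\begin{equation}\label{kdv}
u_t=uu_x+\delta u_{xxx},\qquad \delta=\epsilon^2/12 .
\end{equation}
The leading term $v=u_0$ satisfies $v_t=vv_x$ and
\begin{equation}\label{hod}
x-v+\Phi(v)=0,\qquad \Phi(v)=\sum_{k\ge1}t_kv^k/k! .
\end{equation}
The derivatives $v_k=\partial_x^kv$ are algebraically independent, since the linear part of $v_k$ is $t_k$.

For a sequence $m=(m_1,m_2,\dots)$ of nonnegative integers put $|m|=\sum km_k$. We use the following known result (\cite{EYY}; \cite[Theorem 3.4]{DY}). One has $F_1=\frac1{24}\log v_1$, and for $g\ge2$ there are rational numbers $c_m$ such that
\begin{equation}\label{jet}
F_g=-v_1^{1-g}\,C_g(\beta),\qquad
C_g(\beta)=\sum_{|m|=3g-3}c_m\beta^m,\qquad
\beta_k=-\frac{v_{k+1}}{k!\,v_1}.
\end{equation}
Here $\beta^m=\prod\beta_k^{m_k}$. The numbers $c_m$ are what the procedure of \cite{DM} computes. They do not depend on $\Phi$, so (\ref{jet}) can be evaluated on any germ $v$ with $v_1\ne0$.

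The new recurrence is Theorem 2. From it we deduce that $c_m>0$ for all $m$ (Corollary 1), and that uniformly in $m$ (Theorem 7)
\begin{equation}\label{main}
c_m=(2g)!\;e^{o(g)}\inf_{\beta_k\ge0,\ \sum\beta_k\le1}\frac1{A(\beta)^{2g}\,\beta^m},
\end{equation}
where
\[
A(\beta)=\int_0^1\Big(8\int_y^1\big(1-\sum_k\beta_kz^k\big)dz\Big)^{1/2}dy .
\]
Theorem 6 gives the exact growth rate of the sum of the absolute values of the terms of $F_g$.

The closest estimates in the literature are the following. After the work of Aggarwal \cite{Ag}, Guo, Yang and Zagier \cite{GYZ} found the intersection numbers with all $d_i\ge1$ up to a uniform relative error $O(1/g)$. This does not decide the sign of $c_m$, because the signed sums of \cite{DY} can be exponentially smaller than their terms, as we show at the end. Borot, Eynard and Giacchetto \cite{BEG} proved a factorial upper bound for free energies on general spectral curves, with a non-optimal exponential rate. The papers \cite{LX,Wa} give precise asymptotics for Weil--Petersson volumes, which correspond to a particular $\Phi$.

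\bigskip

We begin with a choice of variables. Write a prime for $\partial_x$ and put
\[
s=1/v_1,\qquad a_k=-v_k\quad(k\ge2),\qquad\mbox{so that}\quad s'=a_2s^2,\quad a_k'=a_{k+1}.
\]
For polynomials in $s,a_2,a_3,\dots$ we write $f\succeq h$ if $f-h$ has nonnegative coefficients. The condition $f\succeq0$ is preserved by sums, products and $\partial_x$. Let $V_{w,d}$ be the span of the monomials
\begin{equation}\label{mon}
s^d\prod_{i=1}^{\ell}(s\,a_{k_i+1}),\qquad k_i\ge1,\quad k_1+\dots+k_\ell=w .
\end{equation}
Then $\partial_xV_{w,d}\subset V_{w+1,d}$, and $F_g\in V_{3g-3,g-1}$ for $g\ge2$.

Let $D=\partial_t-v\partial_x$ be the derivative along the characteristics.\footnote{Solving equations for this operator order by order is the usual way to prove quasi-triviality; see Liu and Zhang \cite{LZ}. What we need in addition is the positivity of its inverse.} From $v_t=vv_x$ we get $Dv=0$ and
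\begin{equation}\label{comm}
D(f')=(Df)'+f'/s .
\end{equation}
On polynomials in $s,a_k$ we have $D=s^{-1}E-N$, where $E$ and $N$ are the derivations
\[
Es=-s,\quad Ea_k=(k+1)a_k,\qquad
Ns=0,\quad Na_k=\frac12\sum_{j=2}^{k-1}\binom{k+1}{j}a_ja_{k+1-j}.
\]

\st{Theorem 1.}
Let $w>d\ge0$. Then $D:V_{w,d}\to V_{w,d-1}$ is bijective, and
\begin{equation}\label{inv}
D^{-1}=\sum_{j=0}^{w-1}(E^{-1}sN)^jE^{-1}s .
\end{equation}
If $f\in V_{w,d}$ and $Df\succeq0$, then $f\succeq s\,Df/(2w-d)\succeq0$. If moreover the monomial with $\ell=1$ occurs in $Df$, then every monomial (\ref{mon}) occurs in $f$.

\st{Proof.}
The operator $E$ multiplies (\ref{mon}) by the integer $w-d+\ell$, which lies between $1$ and $2w-d$. The operator $sN$ preserves $V_{w,d}$. It splits one $k_i$ into two positive parts, in all possible ways and with positive coefficients. It therefore raises $\ell$ by one, and (\ref{inv}) is the terminating geometric series for $(E-sN)^{-1}s$. The term $j=0$ gives the inequality. The last statement holds because every partition of $w$ arises from $(w)$ by repeated splitting. This proves Theorem 1.

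\begin{center}
{\bf Recurrent formulas without subtraction for $u_g$ and $F_g$.}
\end{center}

For $g\ge1$ put
\[
G_g=-12^gF_g,\qquad P_g=G_g',\qquad Q_g=\sum_{i+j=g+1}P_iP_j,\qquad R_g=P_g'-\tfrac12Q_g .
\]
Indices of $P$ are always positive. We have $P_g\in V_{3g-2,g-1}$ and $Q_g,R_g\in V_{3g-1,g-1}$. In particular $P_g$ is divisible by $s^g$. We also put $R_0=-v$, so that $R_0''=a_2$. It is the auxiliary quantity $R_g$ that removes the cancellation.\footnote{Its choice is modelled on differential Harnack inequalities \cite{LY}, in which a second derivative is compared with the square of a first derivative. Here the comparison is coefficientwise.}

\st{Theorem 2.}
For $g\ge1$,
\begin{align}
DP_g&=R_{g-1}''+\sum_{i+j=g}\Big(P_iP_j''+\frac12P_i'P_j'\Big),\label{rP}\\
DR_g&=R_{g-1}'''+\Big(\frac{P_g}s\Big)'+2\sum_{i+j=g}P_i'P_j''+\frac12\sum_{i+j+k=g+1}P_iP_j'P_k',\label{rR}
\end{align}
and for $g\ge2$,
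\begin{align}
D^2G_g={}&R_{g-2}''''+\Big(\frac{P_{g-1}}s\Big)''+a_3P_{g-1}+\frac13\sum_{i+j+k=g}P_i'P_j'P_k'\nonumber\\
&+\sum_{i+j=g-1}\Big(P_iP_j''''+2P_i'P_j'''+\frac52P_i''P_j''\Big).\label{rG}
\end{align}
Together with (\ref{inv}), these formulas determine $P_1,R_1,P_2,R_2,\dots$ and $G_2,G_3,\dots$ by operations on polynomials with nonnegative coefficients.

\st{Proof.}
We need the standard identities
\[
F_{xt}=\frac{u^2}2+\delta u'',\qquad
F_{tt}=\frac{u^3}3+\delta\Big(2uu''+\frac12u'^2\Big)+\delta^2u''''
\]
in the orders $\epsilon^{2g}$ with $g\ge1$. In each of them, taken in turn, (\ref{kdv}) shows that the two sides have the same $x$-derivative. The coefficient of $\epsilon^{2g}$ in their difference is a polynomial in $v,v_1^{\pm1},v_2,\dots$, so it is constant. It is homogeneous of degree $2g$ for $\deg v_k=k$, so it vanishes.

Let $G,P,Q,R$ denote the series $\sum_{g\ge1}\delta^gG_g$ and so on. Then $u=v-P'$ and $Q=P^2/\delta$. Since $Dv=0$, we have $D^2F=F_{tt}-2vF_{xt}+v^2u$. The two identities therefore give
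\begin{align}
DP&=\delta(a_2+P''')-\frac12P'^2,\label{eP}\\
D^2G&=\frac13P'^3-2\delta P'(a_2+P''')-\frac\delta2\Big(\frac1s-P''\Big)^2+\delta^2(a_4+P^{(5)}).\label{eG}
\end{align}
From (\ref{comm}), (\ref{eP}) and $\delta Q'''=2PP'''+6P'P''$ we obtain
\begin{align*}
D(P')&=\delta(a_3+P'''')-P'P''+P'/s,\\
DQ&=\delta Q'''+2a_2P-6P'P''-PP'^2/\delta .
\end{align*}
Hence, for any constant $\kappa$,
\begin{align}
D(P'-\kappa Q)={}&\delta a_3+\delta(P'-\kappa Q)'''+(6\kappa-1)P'P''\nonumber\\
&+\frac\kappa\delta PP'^2+\frac{P'}s-2\kappa a_2P .\label{kap}
\end{align}
For $\kappa=\frac12$ this is (\ref{rR}), because $P'/s-a_2P=(P/s)'$.

Substituting $\delta P'''=\delta R''+PP''+P'^2$ in (\ref{eP}) gives (\ref{rP}). Substituting
\[
\delta P^{(5)}=\delta R''''+PP''''+4P'P'''+3P''^2,\qquad
\frac{P''}s-2a_2P'=\Big(\frac Ps\Big)''+a_3P
\]
in (\ref{eG}) gives (\ref{rG}). The term $-\delta/(2s^2)$ affects only $g=1$.

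Since $P_g/s$ is a polynomial, the last statement follows by induction from Theorem 1. This proves Theorem 2.

\medskip
For example, the first step gives $P_1=\frac12sa_2$ and $R_1=\frac12sa_3+\frac38s^2a_2^2$. Then $D^2G_2=\frac32a_4+\frac12sa_2a_3$, and two applications of (\ref{inv}) give
\[
DG_2=\tfrac38sa_4+\tfrac{17}{20}s^2a_2a_3+\tfrac{17}{40}s^3a_2^3,\qquad
G_2=\tfrac18s^2a_4+\tfrac{21}{40}s^3a_2a_3+\tfrac25s^4a_2^3 .
\]
This is the known formula
\[
F_2=\frac{v_4}{1152v_1^2}-\frac{7v_2v_3}{1920v_1^3}+\frac{v_2^3}{360v_1^4}.
\]

\st{Corollary 1.}
All $c_m$ are positive. Equivalently, for $g\ge2$ and every partition $(k_1,\dots,k_\ell)$ of $3g-3$, the coefficient of $v_{k_1+1}\cdots v_{k_\ell+1}/v_1^{g-1+\ell}$ in $F_g$ is nonzero and has sign $(-1)^{\ell-1}$. The same holds for $u_g$, $g\ge1$, and the partitions of $3g-1$.

\st{Proof.}
The right sides of (\ref{rP})--(\ref{rG}) are $\succeq0$. By induction they contain the monomial with $\ell=1$, which comes from $R_{g-1}''$, $R_{g-1}'''$ and $(P_{g-1}/s)''$ respectively. Now apply Theorem 1, and note that $-12^gu_g=R_g+\frac12Q_g$.

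\st{Corollary 2.}
Let $g\ge2$ and $k_1+\dots+k_\ell=3g-3$ with all $k_i\ge1$. For $B\subset\{1,\dots,\ell\}$ put $k_B=\sum_{i\in B}k_i$. Then
\begin{equation}\label{ineq}
\sum_{\pi}(-1)^{|\pi|-1}\Big\langle\prod_{B\in\pi}\tau_{k_B+1}\Big\rangle_g\ \prod_{B\in\pi}(k_B+|B|)!\;>\;0,
\end{equation}
where $\pi$ runs over the set partitions of $\{1,\dots,\ell\}$.

\st{Proof.}
We use the change of variables of \cite{DY}. At $t=0$ write $v=x(1-\alpha(x))$ with $\alpha=\sum_{k\ge1}\alpha_kx^k$. At $x=0$ we then have $v_1=1$ and $\beta_k=(k+1)\alpha_k$. Lagrange inversion in (\ref{hod}) gives $t_{n+1}=-n!\,[x^n](1-\alpha)^{-n-1}$ for $n\ge1$. So at $\alpha=0$ the derivative $(\prod_{i\in B}\partial_{\alpha_{k_i}})t_{n+1}$ equals $-(n+|B|)!$ if $n=k_B$, and is zero otherwise. By the chain rule, the sum (\ref{ineq}) equals $\partial_{\alpha_{k_1}}\cdots\partial_{\alpha_{k_\ell}}C_g$. This is positive by Corollary 1.

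\begin{center}
{\bf Growth of $F_g$ and of its coefficients.}
\end{center}

We first show that the nonlinear terms change each coefficient by at most a subexponential factor. Define $L_g\in V_{3g-2,g-1}$ by the linear recurrence
\[
L_1=P_1,\qquad DL_g=L_{g-1}''' .
\]

\st{Theorem 3.}
There is an absolute constant $C$ such that
\begin{equation}\label{cmp}
e^{-Cg^{9/10}}L_g\preceq P_g\preceq L_g\qquad(g\ge1),
\end{equation}
\begin{equation}\label{cmpG}
e^{-Cg^{9/10}}sL_{g-1}''\preceq G_g,\qquad sa_2G_g\preceq L_g\qquad(g\ge3).
\end{equation}

\st{Proof.}
By (\ref{eP}), $DP_g\preceq P_{g-1}'''$ for $g\ge2$. Hence $P_g\preceq L_g$.

Put $\kappa_1=\frac12$ and $\kappa_g=\kappa_{g-1}(1+\frac1{10g})$. Then $\frac12\le\kappa_{g-1}\le g/4$, and $\kappa_g$ grows like a constant times $g^{1/10}$. We claim that $P_g'\succeq\kappa_gQ_g$. For $g=1$ this says $R_1\succeq0$.

Assume the claim for $g-1$, and take the coefficient of $\delta^g$ in (\ref{kap}) with $\kappa=\kappa_{g-1}$. Since $s^g$ divides $P_g$, we have $P_g'\succeq g\,sa_2P_g$. Therefore
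\[
D(P_g'-\kappa Q_g)\succeq P_g'/s-2\kappa a_2P_g\succeq P_g'/(2s).
\]
Theorem 1 gives $P_g'-\kappa Q_g\succeq P_g'/(10g)$, which implies the claim for $g$.

It follows that
\[
P_{g-1}'''\succeq\kappa_{g-1}Q_{g-1}''\succeq2\kappa_{g-1}\sum_{i+j=g}P_i'P_j' .
\]
So (\ref{eP}) gives $DP_g\succeq(1-\frac1{4\kappa_{g-1}})P_{g-1}'''$. Thus $P_g\succeq L_g\prod_{h<g}(1-\frac1{4\kappa_h})$, which proves (\ref{cmp}).

For a monomial $h$ in the $a_k$,
\[
(s^jh)''=s^j\big(h''+2jsa_2h'+jsa_3h+j(j+1)s^2a_2^2h\big).
\]
For $j\ge2$, replacing $j$ by $j-1$ reduces each coefficient in the bracket by a factor of at most $3$. So for $g\ge3$, (\ref{rG}) gives $D^2G_g\succeq(P_{g-1}/s)''\succeq P_{g-1}''/(3s)$. Applying Theorem 1 twice we get $G_g\succeq sP_{g-1}''/(75g^2)$. Finally $sa_2G_g\preceq G_g'=P_g$, because $s$ divides $G_g$. With (\ref{cmp}) these give (\ref{cmpG}), after enlarging $C$. This proves Theorem 3.

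\medskip
The linear recurrence can be solved explicitly. From now on we evaluate all expressions on a germ $v(y)$ with
\[
v_1(y)=1-\beta(y),\qquad \beta(y)=\sum_{k\ge1}\beta_ky^k .
\]
At $y=0$ this agrees with the notation of (\ref{jet}). Then $s=1/(1-\beta)$ and $a_{k+1}=\beta^{(k)}$. So $\succeq$ passes to the coefficientwise order on power series in $y,\beta_1,\beta_2,\dots$, which we denote by the same sign. Note that
\[
G_g(0)=12^gC_g(\beta),\qquad P_1=-\tfrac12\partial_y\log(1-\beta).
\]
Introduce the vector fields $W_p=(1-p\beta(y))^{-1}\partial_y$, $0\le p\le1$, and the operators
\[
T_nf=\frac1{12^n}\int_{0<p_1<\dots<p_n<1}\big(W_{p_1}^3\cdots W_{p_n}^3f\big)\,(1-p_n)^2\prod_{i=1}^n(1-p_i)\,dp_i .
\]
For $f\succeq0$, the series $W_pf$ is $\succeq0$ and increases with $p$, and $\partial_yW_pf\succeq W_p\partial_yf$.

\st{Corollary 3.}
For $g\ge3$, as polynomials in $\beta_1,\beta_2,\dots$,
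\begin{equation}\label{sand}
C_g\succeq\tfrac1{144}e^{-Cg^{9/10}}\,(T_{g-2}P_1'')(0),\qquad
\beta_1C_g\preceq\big(T_{g-1}(s^2P_1)\big)(0).
\end{equation}

\st{Proof.}
Let $\beta$ be a real polynomial. For $y$ near $0$ and all $r\ge0$, extend $v$ to a solution of $v_t=vv_x$ which takes the value $v(y)$ at $(x,t)=(y+rv(y),-r)$. Let $f[r]$ be the value of an expression $f$ at this point. Then
\[
\partial_rf[r]=-(Df)[r],\qquad f'[r]=(1+rv_1)^{-1}\partial_yf[r].
\]
In particular $s[r]=s+r$, $a_2[r]=a_2(1+rv_1)^{-3}$, and $a_{k+1}[r]=O(r^{-k-2})$ as $r\to\infty$. Hence $L_g[r]\to0$, and
\[
L_1[r]=\frac{P_1}{(1+rv_1)^2},\qquad
L_g[r_0]=\int_{r_0}^\infty\Big(\frac1{1+rv_1}\partial_y\Big)^3L_{g-1}[r]\,dr .
\]
Put $r=p/(1-p)$. Then $1+rv_1=(1-p\beta)/(1-p)$ and $dr=dp/(1-p)^2$. So $12^{-n}L_{n+1}$ is the integral defining $T_nf$, with $f=P_1/(1-p_n\beta)^2$. Each Taylor coefficient of this identity is polynomial in the $\beta_k$, so it holds formally. Thus
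\[
T_nP_1\preceq12^{-n}L_{n+1}\preceq T_n(s^2P_1).
\]
Now use (\ref{cmpG}) and $(T_nP_1)''\succeq T_n(P_1'')$.

\medskip
The growth of $T_n$ is governed by a variational problem. Let $\mathcal B$ be the set of real sequences with $\beta_k\ge0$ and $\sum\beta_k\le1$. For $\beta\in\mathcal B$ and $0<\theta\le1$ put
\[
A_\theta(\beta)=\int_0^\theta\Big(8\int_y^\theta(1-\beta(z))\,dz\Big)^{1/2}dy,\qquad A=A_1 .
\]
The function $A$ is concave on $\mathcal B$. Since $0\le\beta(y)\le y$ on $[0,1]$,
\begin{equation}\label{Aprop}
1\le A\le A(0)=\frac{4\sqrt2}3,\qquad 0\le A-A_\theta\le\sqrt{8(1-\theta)} .
\end{equation}
By a path we mean a nondecreasing Lipschitz function $y:[0,q]\to[0,1]$ with $q\le1$ and $y(0)=0$. Its cost is
\[
I=\frac43\int_0^q\frac{X^{3/2}}{(1-p)^{1/2}}\,dp,\qquad X=(1-p\beta(y))\frac{dy}{dp}.
\]

\st{Theorem 4.}
Let $\beta\in\mathcal B$. Every path with $y(q)=\theta$ has $I\ge A_\theta$. There are $C^1$ paths with $dy/dp>0$, $q<1$ and $y(q)=1$ whose cost is arbitrarily close to $A$.

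\st{Proof.}
For $c\ge0$ put
\[
\omega(y)=\Big(c+8\int_y^\theta(1-\beta)\,dz\Big)^{1/2},\qquad
H(y,p)=\int_y^\theta\omega\,dz+\frac p{1-p}\cdot\frac{\omega^3}{12}.
\]
With $\Omega=\omega/(1-p)$ we have $H_y=-\Omega(1-p\beta)$ and $H_p=(1-p)\Omega^3/12$. Along a path, maximization over $\Omega\ge0$ gives
\begin{equation}\label{young}
-\frac{dH}{dp}=\Omega X-\frac{(1-p)\Omega^3}{12}\le\frac43\,\frac{X^{3/2}}{(1-p)^{1/2}},
\end{equation}
with equality when $X=(1-p)\Omega^2/4$.

Take $c=0$. Then $H(0,0)=A_\theta$, and $H\to0$ at the end of the path. This remains true for $q=1$, since then $\omega^3=O((1-p)^{3/2})$. Hence $I\ge A_\theta$.

Now take $\theta=1$ and $c>0$. In the variable $r=p/(1-p)$, the condition for equality in (\ref{young}) is the linear equation
\[
\frac{dr}{dy}=\frac{4\,(1+r(1-\beta))}{\omega^2},\qquad r(0)=0 .
\]
Its solution is $C^1$ on $[0,1]$ and has positive derivative. The inverse function is a path of the required kind, with $I\le H(0,0)\le A+\sqrt c$. This proves Theorem 4.

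\medskip
Put $\Theta_n(\beta)=\big(T_n\frac1{1-y}\big)(0)$. The expression $(T_ny^j)(0)$ contains only monomials $\beta^m$ with $|m|=3n-j$. So $\Theta_n$ is a polynomial with nonnegative coefficients.

\st{Theorem 5.}
(a) For each $\eta\in(0,1)$ there are $\theta<1$ and an integer $M$ with the following property. For all $n\ge1$, all $\beta\in\mathcal B$ and all $f(y)\succeq0$ convergent in $|y|<1$,
\[
(T_nf)(0)\le(2n+1)^{2M}f(\theta)\,(2n)!\,\big((1-\eta)^2A(\beta)\big)^{-2n}.
\]
(b) For each $\beta\in\mathcal B$ we have $\Theta_n(\beta)=(2n)!\,A(\beta)^{-2n}e^{o(n)}$.

\st{Proof.}
We start with two facts used in both parts. Let $Z_1,\dots,Z_M$ be fields of the form $W_p$, and let $\sigma_j\ge0$. Let $Y(z)$ be the point reached from $0$ by following $Z_1$ for time $z\sigma_1$, then $Z_2$ for time $z\sigma_2$, and so on. By Taylor's formula,
\begin{equation}\label{flow}
f(Y(z))=\sum_{k_1,\dots,k_M\ge0}\big(Z_1^{k_1}\cdots Z_M^{k_M}f\big)(0)\prod_j\frac{(z\sigma_j)^{k_j}}{k_j!}.
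\end{equation}
All terms are nonnegative. If the trajectory for $z=z_0$ stays in $[0,1)$, the left side is real analytic on $[0,z_0]$. By Pringsheim's theorem, (\ref{flow}) then holds on that whole interval.

Next, take a subdivision $0=q_0<\dots<q_M\le1$ and put
\[
\lambda_j=\int_{q_{j-1}}^{q_j}(1-p)\,dp,\qquad \xi_j=\frac43\sigma_j^{3/2}\lambda_j^{-1/2}.
\]
Divide the domain of integration of $T_n$ into cells according to the numbers $n_j$ of points $p_i$ in $[q_{j-1},q_j]$. For the measure $12^{-n}\prod(1-p_i)dp_i$, a cell has mass $\prod(\lambda_j/12)^{n_j}/n_j!$. The bounds $(27/4)^k/(3k+1)\le\binom{3k}k\le(27/4)^k$ give
\begin{equation}\label{bin}
\frac1{3n_j+1}\,\frac{(2n_j)!}{\xi_j^{2n_j}}\le
\frac{(\lambda_j/12)^{n_j}}{n_j!}\,\frac{(3n_j)!}{\sigma_j^{3n_j}}\le\frac{(2n_j)!}{\xi_j^{2n_j}} .
\end{equation}
Factors with $n_j=0$ are read as $1$.

(a) By (\ref{Aprop}) we can choose $\theta<1$ with $A_\theta\ge(1-\eta)A$ on all of $\mathcal B$. Choose $M$ with
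\[
\Big(1+\frac1{M(1-\theta)}\Big)^{3/2}(1-\eta)<1 .
\]
Put $q_j=j/M$ and $Z_j=W_{q_j}$. Fix a cell $(n_j)$, and choose $\sigma_j$ so that $\xi_j=\Xi\,n_j/n$, where $\Xi=(1-\eta)^2A$. Parametrize the trajectory for $z=1$ by
\[
(1-q_j\beta(y))\frac{dy}{dp}=\frac{\sigma_j(1-p)}{\lambda_j},\qquad q_{j-1}\le p\le q_j .
\]
While $y\le\theta$ we have $(1-p\beta)/(1-q_j\beta)\le1+\frac1{M(1-\theta)}$. So the cost of this part of the path is less than $\Xi/(1-\eta)\le A_\theta$. By Theorem 4 the path never reaches $\theta$. Hence (\ref{flow}) gives
\[
\big(Z_1^{3n_1}\cdots Z_M^{3n_M}f\big)(0)\le f(\theta)\prod_j(3n_j)!\,\sigma_j^{-3n_j}.
\]
Since $W_p$ increases with $p$, (\ref{bin}) shows that the cell contributes at most $f(\theta)\prod(2n_j)!\,\xi_j^{-2n_j}$.

In the multinomial expansion of $\Xi^{2n}=(\sum\xi_j)^{2n}$, the term with exponents $2n_j$ is the largest of at most $(2n+1)^M$ terms. So the contribution of the cell is at most $f(\theta)(2n+1)^M(2n)!\,\Xi^{-2n}$. There are at most $(n+1)^M$ cells, and (a) follows.

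(b) The upper bound follows from (a). For the lower bound take a path as in the second part of Theorem 4, and put
\[
q_j=\frac{jq}M,\qquad Z_j=W_{q_{j-1}},\qquad
\sigma_j=\int_{y(q_{j-1})}^{y(q_j)}(1-q_{j-1}\beta)\,dy>0 .
\]
Then $\sum\xi_j\to I$ as $M\to\infty$. Fix $M$ and let $f=1/(1-y)$.

We have $Y(z)<1$ for $z<1$, and $Y(z)\to1$ as $z\to1$. So the series $1/(1-Y(z))=\sum\psi_kz^k$ has radius of convergence $1$. Since $Y\succeq0$, $Y(0)=0$ and $Y'(0)>0$, we have $\psi_{k+l}\ge\psi_k\psi_l>0$. By Fekete's lemma, $\psi_k^{1/k}\to1$. Hence for large $n$ some term of (\ref{flow}) with $\sum k_j=3n-2M$ is at least $e^{-o(n)}$ at $z=1$. Choose integers $n_j\ge k_j/3$ with $\sum n_j=n$.

The set of series $h/(1-y)$ with $h\succeq0$ is preserved by each $W_p$, and each of its elements $\varphi$ satisfies $W_p\varphi\succeq\varphi$. So inserting the $2M$ missing fields can only increase the result, and
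\[
\big(Z_1^{3n_1}\cdots Z_M^{3n_M}f\big)(0)\ge e^{-o(n)}\prod_j\frac{k_j!}{\sigma_j^{k_j}}\ge e^{-o(n)}\prod_j\frac{(3n_j)!}{\sigma_j^{3n_j}} .
\]
Keep only the cell $(n_j)$, on which $1-p_n\ge1-q$. By (\ref{bin}) and the multinomial theorem,
\[
\Theta_n\ge e^{-o(n)}\prod_j\frac{(2n_j)!}{\xi_j^{2n_j}}\ge e^{-o(n)}\frac{(2n)!}{(\sum\xi_j)^{2n}} .
\]
Finally, $\sum\xi_j$ can be made arbitrarily close to $A$. This proves Theorem 5.

\st{Corollary 4.}
Uniformly in $\beta\in\mathcal B$, we have $C_g(\beta)\le(2g)!\,A(\beta)^{-2g}e^{o(g)}$.

\st{Proof.}
Let $\tilde\beta=(1-\eta)\beta+\eta(1,0,0,\dots)$. Then $\eta(1-\eta)^{3g}C_g(\beta)\le\tilde\beta_1C_g(\tilde\beta)$, and $A(\tilde\beta)\ge(1-\eta)A(\beta)$ by concavity. Apply (\ref{sand}) and Theorem 5(a) at $\tilde\beta$, with $f=s^2P_1$. We have $f(\theta)\le(1-\theta)^{-4}$ on all of $\mathcal B$. Since $\eta$ is arbitrary, the bound follows.

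\medskip
Let $\|F_g\|$ be the sum of the absolute values of the terms of (\ref{jet}). Its growth is given by an action integral.\footnote{That action integrals govern large genus behaviour is a familiar prediction of instanton calculus; see for example \cite{MSW}.}

\st{Theorem 6.}
Let $v$ be a complex analytic germ at a point where $v_1\ne0$ and $v_2\ne0$. Put
\[
\hat v(y)=|v_1|\,y-\sum_{k\ge2}|v_k|\frac{y^k}{k!},\qquad
S=\int_0^\rho\sqrt{8(\hat v(\rho)-\hat v(y))}\,dy,
\]
where $\rho$ is the largest $y>0$ at which the series $\hat v'(y)$ converges to a nonnegative value. Then
\[
\lim_{g\to\infty}\big(\|F_g\|/(2g)!\big)^{1/2g}=1/S .
\]
In particular $|F_g|\le(2g)!\,S^{-2g}e^{o(g)}$. Equality holds if $v_1>0$ and $v_k\le0$ for all $k\ge2$. So no bound that depends only on the $|v_k|$ has a better exponential rate.

\st{Proof.}
The product $\|F_g\|S^{2g-2}$ is unchanged by rescaling $v$ and $y$, so we may assume $|v_1|=\rho=1$. Write $\hat v'=1-\beta$. Then $\beta\in\mathcal B$, and $\|F_g\|=C_g(\beta)$ by Corollary 1. Corollary 4 gives the upper bound.

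By the definition of $\rho$, the series $1/(1-\beta)$ has radius of convergence $1$. Since $\beta_1>0$, its coefficients are positive and supermultiplicative. By Fekete's lemma, for each $\gamma\in(0,1)$ there is $c>0$ with $P_1''\succeq c/(1-\gamma y)$ as series in $y$. Only the powers $y^j$ with $j\le3n$ contribute to $(T_nf)(0)$. Hence (\ref{sand}) gives
\[
C_g(\beta)\ge e^{-o(g)}\gamma^{3g}\Theta_{g-2}(\beta).
\]
Apply Theorem 5(b) and let $\gamma\to1$. If $v_1>0$ and all other $v_k\le0$, then $|F_g|=\|F_g\|$ by Corollary 1. This proves Theorem 6.

\medskip
We can now prove (\ref{main}). With the convention $0\log0=0$, put
\[
J(\mu)=\inf_{\beta\in\mathcal B}\Big(-2\log A(\beta)-\sum_k\mu_k\log\beta_k\Big).
\]

\st{Theorem 7.}
\[
\lim_{g\to\infty}\ \max_{|m|=3g-3}\ \Big|\frac1g\log\frac{c_m}{(2g)!}-J\Big(\frac mg\Big)\Big|=0 .
\]

\st{Proof.}
By Corollary 1, $c_m\beta^m\le C_g(\beta)$ on $\mathcal B$. So the uniform upper bound follows from Corollary 4. The lower bound takes four steps.

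{\it Step 1.} We show that, uniformly in $m$ and $m'$,
\begin{equation}\label{sub}
c_m\ge e^{-o(g)}\,[\beta^{m'}]\Theta_{g-2}\qquad\mbox{whenever }m_k'\le m_k\mbox{ for all }k.
\end{equation}
We may assume $|m'|\le3g-6$, since otherwise the right side is zero. Then $\nu=m-m'$ has $|\nu|\ge3$. The coefficient of $\beta^\nu y^{|\nu|}$ in $-\log(1-\beta)$ is at least $1/|\nu|$. Hence $P_1''\succeq\beta^\nu y^{|\nu|-3}$. By homogeneity,
\[
[\beta^{m'}](T_{g-2}\,y^{|\nu|-3})(0)=[\beta^{m'}]\Theta_{g-2}.
\]
So (\ref{sub}) follows from (\ref{sand}).

It suffices to prove the lower bound along sequences $m=m^{(g)}$ such that $m_k/g\to\mu_k$ for each $k$, because every sequence has such a subsequence. We have $\sum k\mu_k\le3$. Fix $\eta\in(0,\frac12)$, and choose $K$ so that $3\log(k(k+1)/\eta)\le\eta k$ for all $k>K$. Let $\Sigma=\{k\le K:\mu_k>0\}$. Let $\beta^*$ minimize
\[
\phi(\beta)=-2\log A(\beta)-(1-\eta)\sum_{k\in\Sigma}\mu_k\log\beta_k
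\]
over the $\beta\in\mathcal B$ supported in $\Sigma$. Then $\beta_k^*>0$ for $k\in\Sigma$.

{\it Step 2.} We show that $\sum\beta_k^*<1$. Suppose instead that $\beta^*(1)=1$. Since $\int_y^\theta(1-\beta^*)\,dz\ge(\theta-y)(1-\beta^*(\theta))$, we have
\[
0\le\frac{d}{d\theta}A_\theta(\beta^*)\le\sqrt{8(1-\beta^*(\theta))}.
\]
So $A(\beta^*)-A_\theta(\beta^*)=o(1-\theta)$ as $\theta\to1$. The rescaled sequence $\bar\beta_k=\theta^k\beta_k^*$ has $A(\bar\beta)=\theta^{-3/2}A_\theta(\beta^*)$. Therefore
\[
\phi(\bar\beta)-\phi(\beta^*)=\Big(3-(1-\eta)\sum_{k\in\Sigma}k\mu_k\Big)\log\theta+o(1-\theta).
\]
This is negative for $\theta$ close to $1$, a contradiction.

Thus $\beta^*$ is an interior minimum. As a function of $(\beta_k)_{k\in\Sigma}$, $A$ is smooth near $\beta^*$, because $1-\beta(y)$ is bounded away from zero on $[0,1]$. Hence
\begin{equation}\label{crit}
-2\beta_k\,\partial_{\beta_k}\log A=(1-\eta)\mu_k\qquad\mbox{at }\beta^*,\quad k\in\Sigma .
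\end{equation}

{\it Step 3.} We use the change of measure from the G\"artner--Ellis theorem \cite{DeZ}. Give each $m'$ supported in $\Sigma$ the probability
\[
(\beta^*)^{m'}\,[\beta^{m'}]\Theta_{g-2}\,\big/\,\Theta_{g-2}(\beta^*).
\]
By Theorem 5(b) and (\ref{crit}), for $k\in\Sigma$ and small real $h$,
\[
\lim_{g\to\infty}\frac1g\log\mathbb E\,e^{hm_k'}=(1-\eta)\mu_kh+O(h^2).
\]
By Chernoff's inequality, $m_k'/g\to(1-\eta)\mu_k$ in probability. There are at most $(3g)^K$ possible $m'$. So we can choose a sequence of $m'$ with this limit and with probabilities $e^{-o(g)}$. For large $g$ it satisfies $m'_k\le m_k$ for all $k$. Then (\ref{sub}) and Theorem 5(b) give
\begin{equation}\label{low}
\liminf\frac1g\log\frac{c_m}{(2g)!}\ge\phi(\beta^*).
\end{equation}

{\it Step 4.} In the definition of $J(m/g)$ take
\[
\beta_k=(1-\eta)\beta_k^*+\frac{\eta}{k(k+1)} .
\]
Then $A(\beta)\ge(1-\eta)A(\beta^*)$ by concavity. The indices $k>K$ contribute at most $\eta$, by the choice of $K$. The indices $k\le K$ outside $\Sigma$ contribute $o(1)$.

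Comparing $\beta^*$ with the sequence $(2^{-k})_{k\in\Sigma}$ gives $\phi(\beta^*)\le3\log2$. Since $A<2$ and $\eta<\frac12$, it follows that $-\sum_{k\in\Sigma}\mu_k\log\beta_k^*\le10\log2$. Hence
\[
\limsup J(m/g)\le\phi(\beta^*)+O(\eta),
\]
with an absolute implied constant. Combine this with (\ref{low}) and let $\eta\to0$. This proves Theorem 7.

\bigskip

Two extreme monomials illustrate the result. For the one containing $v_{3g-2}$, the formula $\langle\tau_{3g-2}\rangle_g=1/(24^gg!)$ gives
\[
c_m=\frac{(3g-3)!}{24^gg!}=(2g)!\,(9/32)^ge^{o(g)}.
\]
This agrees with Theorem 7, since here $J(m/g)\to-2\log A(0)=\log(9/32)$. For the monomial containing $v_2^{3g-3}$, Theorem 6 with $v=y-y^2/2$ gives $S=1$, so $c_m=(2g)!\,e^{o(g)}$.

The second example shows how much cancellation the recurrence avoids. With $n=3g-3$ and all $k_i=1$, the sum (\ref{ineq}) equals $2^nn!\,c_m$. Its term with a single block equals $(2n)!/(24^gg!)$, which exceeds the whole sum by the factor $(9/4)^ge^{o(g)}$. We have not determined the subexponential factors in Theorems 6 and 7.

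\end{document}
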